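# Sharp Bounds for Finite BSC-Decomposition and for Channel Upgrading and Degrading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest capacity excess that can be guaranteed when a binary-input symmetric-output channel (BISOC) is written as a mixture of binary symmetric channels (BSCs) with at most $\ell+1$ crossover probabilities. Zhao and Li found its leading term. We prove that for every $\ell\ge1$ it lies between $\pi^2\log e/(48(\ell+\frac12)^2)$ and $\pi^2\log e/(48(\ell-\frac12)^2)$, which determines the required cardinality to within one. We also give its exact value as a convex program, and show that it has a second-order term. Finally, we remove the assumptions of symmetry and binary input. For every input alphabet size, we determine the leading constants of the worst-case costs of channel upgrading and degrading.

## I. Introduction

Every BISOC is a mixture of BSCs with the same average capacity [2], but the mixture may need infinitely many crossover probabilities. Polar code construction [3] and the channel simulation scheme of [1] require finitely many. This restriction raises the average capacity, and the increase is called the *capacity excess*.

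Let $\gamma^*(\ell)$ be the smallest excess that can be guaranteed for all BISOCs with $\ell+1$ crossover probabilities. Zhao and Li [1, Theorem 8 and Proposition 9] proved that, for $\ell\ge6$,

$$\frac{\pi^2\log e}{48\left(\ell+\frac13\ln(\ell+1)+\frac43\right)^2}\le\gamma^*(\ell)\le\frac{\pi^2\log e}{48\left(\ell-\frac7{10}\sqrt\ell-\frac25\right)^2}.$$

These bounds leave an uncertainty of order $\sqrt\ell$ in the cardinality needed for a given excess. We show that, for all $\ell\ge1$,

$$\frac{\pi^2\log e}{48(\ell+\frac12)^2}\le\gamma^*(\ell)\le\frac{\pi^2\log e}{48(\ell-\frac12)^2}.$$

If the output is almost surely nonzero, as for the binary-input Gaussian channel, the excess is at most $\pi^2\log e/(48\ell^2)$, with no error term. We further prove that a dithered compander attains $\gamma^*(\ell)$ exactly, and that

$$\gamma^*(\ell)=\frac{\pi^2\log e}{48(\ell+\kappa+o(1))^2}$$

for a constant $\kappa$.

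A finite BSC-decomposition is a symmetric form of channel upgrading. We show that any binary-input channel, with any input distribution, can be upgraded to $L$ outputs at cost at most $\pi^2\log e/(12(L-2)^2)$. The previous bound without symmetry was $128\log e/L^2$ [6]. For $k$ inputs, the worst-case upgrading and degrading costs were known to be of order $L^{-2/(k-1)}$. We find both leading constants.

### A. Related Work

*1) BSC-decomposition, upgrading and degrading:* The closest work is [1]. We take from it the angular parameterization, the reduction to linear interpolation, the use of a random shift, and the hard channel with a uniformly distributed angle. Tal and Vardy [3] introduced upgrading and degrading algorithms for polar codes. The power law $L^{-2/(k-1)}$ is due to Tal [4], Kartowsky and Tal [5], and Ordentlich and Tal [6], whose upper and lower bounds have different constants. Near the boundary of the simplex we use the reduction to binary inputs from [6], [7].

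*2) Quantization:* Degrading is a quantization problem, and upgrading is a dual quantization problem in the sense of Pagès and Wilbertz [9]. Sharp asymptotics for a fixed source are given by Zador's theorem [8] and its dual version [9]. Boutoille and Pagès [10] extended the former to Bregman divergences, and Gruber [11] proved related results on approximation by polytopes. Our lower bound for $k$ inputs follows the localization method of these works. Our upper bound must hold uniformly over sources, including those concentrated near the boundary. Other minimax quantization problems are studied in [12], [13]. We also use dithering [14] and systematic sampling [15].

### B. Organization

Section II fixes the definitions. Section III states the results on BSC-decomposition, and Section IV treats general channels. Section V concludes. The proofs are in the appendices.

## II. Preliminaries

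### A. Notation

We write $\log$ for the base-2 logarithm, $D(\cdot\|\cdot)$ for relative entropy, and $x_+=\max(x,0)$. Information is measured in bits in the main text and in nats in the appendices. Throughout, $V$ is uniform on $[0,1]$. As in [1], we parameterize probabilities by

$$\alpha(\theta)=\tfrac12(1-\cos\theta),\qquad\theta\in[0,\pi].$$

### B. BISOC and BSC-Decomposition

We follow the definitions of [1]. A *BISOC* is a channel from $X\in\{\pm1\}$ to $Y\in\mathbb R$ such that $Y$ given $X=1$ and $-Y$ given $X=-1$ have the same law. Its input is taken to be uniform. A *BSC* is a BISOC for which $|Y|$ is constant. Its crossover probability lies in $[0,1/2]$, and is $1/2$ by convention if $Y=0$.

A *BSC-decomposition* is a random variable $W$, independent of $X$, given which the channel is a BSC. Its *cardinality* is the number of crossover probabilities that occur, and its capacity excess is $I(X;Y|W)-I(X;Y)$. The canonical decomposition $W=|Y|$ has zero excess [2]. We write $A=\alpha(\Theta)$ for its random crossover probability.

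**Definition 1.** Let $\gamma^*(\ell)$ be the supremum, over all BISOCs, of the infimum of the capacity excess over BSC-decompositions of cardinality at most $\ell+1$. Let $\gamma^\circ(\ell)$ be the same supremum over *erasure-free* BISOCs, meaning those with $\mathbb P(Y=0)=0$.

The distinction arises because an atom at $Y=0$ forces every decomposition to use the crossover probability $1/2$.

## III. Finite BSC-Decomposition

The excess of a decomposition is governed by the error of interpolating the BSC capacity linearly between the chosen crossover probabilities. In [1], randomly shifted points are used away from $\theta=0$, and about $2\sqrt\ell$ fixed points are used near it. We show that this second region is unnecessary. A randomly shifted grid of angular spacing $\Delta$ has mean error at most $\Delta^2/12$ nats at every angle (Lemma 8). Moving the two outermost points inward then saves a further half of a point.

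**Theorem 2 (Bounds for Every Cardinality).** *For every integer $\ell\ge1$,*

$$\frac{\pi^2\log e}{48(\ell+\frac12)^2}\le\gamma^*(\ell)\le\frac{\pi^2\log e}{48(\ell-\frac12)^2},\tag{1}$$

$$\frac{\pi^2\log e}{48(\ell+1)^2}\le\gamma^\circ(\ell)\le\frac{\pi^2\log e}{48\ell^2}.\tag{2}$$

Given $\epsilon>0$, put $\lambda=\pi\sqrt{\log e/(48\epsilon)}$. By (1), the least $\ell$ with $\gamma^*(\ell)\le\epsilon$ is either $\lceil\lambda-\frac12\rceil$ or $\lceil\lambda+\frac12\rceil$.

The decompositions behind (1) use at most $\ell-1$ crossover probabilities other than $0$ and $1/2$. The simulation rate bound of [1, Theorem 11] therefore holds with the upper bound in (1) as its excess term. The order of the redundancy is unchanged.

We next give the exact value. For $0<s<\alpha<t<1/2$, let

$$K_\alpha(s,t)=\frac{(t-\alpha)D(s\|t)+(\alpha-s)D(t\|s)}{(t-s)^3},$$

where $D$ is the binary relative entropy.

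**Theorem 3 (Exact Minimax Excess).** *For every integer $\ell\ge1$,*

$$\gamma^*(\ell)=\min_\nu\max_{0\le\alpha\le1/2}\int_0^\alpha\!\!\int_\alpha^{1/2}\big(1-\nu([s,t])\big)_+K_\alpha(s,t)\,dt\,ds,\tag{3}$$

*where $\nu$ ranges over measures of mass $\ell-1$ on $[0,1/2]$. Let $Q(u)=\inf\{\alpha:\nu([0,\alpha])\ge u\}$ for a minimizer $\nu$. Then the crossover probabilities*

$$0,\ Q(V),\ Q(V+1),\ \ldots,\ Q(V+\ell-2),\ 1/2$$

*give mean capacity excess at most $\gamma^*(\ell)$ for every BISOC.*

The objective in (3) is convex in $\nu$, and the optimal scheme is a single dithered compander that does not depend on the channel. This structure lets us close the gap in (1) asymptotically.

**Theorem 4 (Second-Order Term).** *There is a constant $\kappa\in[-\frac12,\frac12]$ such that, as $\ell\to\infty$,*

$$\gamma^*(\ell)=\frac{\pi^2\log e}{48}\left(\frac1{\ell^2}-\frac{2\kappa}{\ell^3}+o(\ell^{-3})\right).$$

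## IV. Application to Channel Upgrading and Degrading

Let $X$ now take $k\ge2$ values, with an arbitrary distribution and an arbitrary channel to $Y$. For $L\ge k$, define the worst-case upgrading and degrading costs

$$\mathrm{UC}_k(L)=\sup_{P_{XY}}\ \inf_{X\to Z\to Y}\big(I(X;Z)-I(X;Y)\big),$$

$$\mathrm{DC}_k(L)=\sup_{P_{XY}}\ \inf_{X\to Y\to Z}\big(I(X;Y)-I(X;Z)\big),$$

where $Z$ takes at most $L$ values. Restricting $Y$ to finite alphabets changes neither supremum, since $Y$ has finite upgrades and degradations of arbitrarily small cost.

**Theorem 5 (Binary Input).** *For every integer $L\ge3$,*

$$\frac{\pi^2\log e}{12L^2}\le\mathrm{UC}_2(L)\le\frac{\pi^2\log e}{12(L-2)^2}.$$

For larger alphabets we need two Euclidean constants. For a finite set $S\subset\mathbb R^d$, let

$$\varepsilon_S^-(x)=\min_{s\in S}|x-s|^2,\qquad\varepsilon_S^+(x)=\min\{\mathbb E|Z-x|^2:Z\in S,\ \mathbb EZ=x\},$$

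with $\min\emptyset=\infty$. By [8, Theorem 6.2] and [9, Theorem 2], there are constants $c_d^\pm\in(0,\infty)$ such that every parallelepiped $P$ of volume $v$ satisfies

$$\lim_{n\to\infty}n^{2/d}\inf_{|S|\le n}\int_P\varepsilon_S^\pm(x)\,dx=c_d^\pm\,v^{1+2/d}.\tag{4}$$

Known values include $c_1^+=1/6$, $c_1^-=1/12$ and $c_2^-=5/(18\sqrt3)$ [8], [9].

**Theorem 6 (Arbitrary Input Alphabet).** *Fix $k\ge2$. Put $d=k-1$ and $\Omega_k=\pi^{k/2}/\Gamma(k/2)$. As $L\to\infty$,*

$$\mathrm{UC}_k(L)\sim\frac{c_d^+\log e}2\left(\frac{\Omega_k}L\right)^{2/d},\qquad\mathrm{DC}_k(L)\sim\frac{c_d^-\log e}2\left(\frac{\Omega_k}L\right)^{2/d}.$$

*One channel is asymptotically worst for both problems: the channel with uniform input whose posterior has the Dirichlet$(\frac12,\ldots,\frac12)$ distribution.*

For example, $\mathrm{DC}_2(L)\sim\pi^2\log e/(24L^2)$. The previous bounds on $L^2\,\mathrm{DC}_2(L)/\log e$ were $1/24$ from below [4] and $64$ from above [6], with the upper bound $\pi^2/8$ for BISOCs [1]. For ternary input, $\mathrm{DC}_3(L)\sim5\pi\log e/(18\sqrt3\,L)$.

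## V. Concluding Remarks

We determined the cardinality needed for a given capacity excess to within one, and characterized the minimax excess exactly. We also obtained the leading constants of upgrading and degrading for every input alphabet. We have not solved (3) in closed form, and Theorem 4 establishes the existence of $\kappa$ without evaluating it. For $k\ge3$, we have no nonasymptotic counterpart of Theorem 5.

## Appendix A. Reduction to Interpolation

Let $f(\alpha)=\alpha\ln\alpha+(1-\alpha)\ln(1-\alpha)$. For $0\le a\le\theta\le b\le\pi$, let $E_{a,b}(\theta)$ be the error at $\alpha(\theta)$ of the linear interpolant of $f$ between $\alpha(a)$ and $\alpha(b)$. By convexity, shrinking $[a,b]$ around $\theta$ does not increase this error. Since $f''(\alpha(\phi))=4/\sin^2\phi$, the Peano kernel formula gives

$$E_{a,b}(\theta)=\int_a^b\frac{\left(\int_a^{\min(\theta,\phi)}\sin\right)\left(\int_{\max(\theta,\phi)}^b\sin\right)}{\sin\phi\,\int_a^b\sin}\,d\phi.\tag{5}$$

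A constant weight in place of $\sin$ would give $(\theta-a)(b-\theta)/2$.

A *grid* is a finite subset $G$ of $[0,\pi]$ containing $0$ and $\pi$. Its *gaps* are the intervals between consecutive points, and $E_G(\theta)$ is the error in the gap containing $\theta$. Let $\mathcal G^\circ_\ell$ be the set of grids that are symmetric about $\pi/2$ and have at most $\ell+1$ points in $[0,\pi/2]$. Let $\mathcal G^*_\ell$ consist of those that contain $\pi/2$. The next lemma adapts [1, Lemmas 14 and 17].

**Lemma 7.** *With $\mu$ ranging over distributions on $[0,\pi/2]$,*

$$\gamma^*(\ell)=\sup_\mu\inf_{G\in\mathcal G^*_\ell}\int E_G\,d\mu,\qquad\gamma^\circ(\ell)=\sup_\mu\inf_{G\in\mathcal G^\circ_\ell}\int E_G\,d\mu.$$

*Proof.* Given $|Y|$, a BISOC outputs $BX$ with probability $1-A$ and $-BX$ with probability $A$, for some $B=\pm|Y|$. Round $A$ without bias to one of its two neighbors $A'$ in $\alpha(G)$. Let $W=(|Y|,A')$, and let the component channel use $A'$ in place of $A$. This component is a BSC with crossover probability $\min(A',1-A')$. If $B=0$, this requires $A'=1/2$, which holds when $\pi/2\in G$. The mixture is the original channel, and the excess is $\mathbb Ef(A')-\mathbb Ef(A)=\mathbb EE_G(\Theta)$. This proves both upper bounds.

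Conversely, take a decomposition of cardinality at most $\ell+1$. Let $G$ consist of the angles of its crossover probabilities and their reflections. The posterior $\Pi=\mathbb P(X=-1|W,Y)$ lies in $\alpha(G)$, and $\mathbb E[\Pi|Y]\in\{A,1-A\}$. Hence $\mathbb P(A=0)>0$ forces $0\in G$. Also, $\mathbb P(Y=0)>0$ forces $\pi/2\in G$. Jensen's inequality for the convex interpolant of $f$ shows that the excess is at least $\mathbb EE_G(\Theta)$.

Given $\mu$, take the BISOC with $\Theta\sim\mu$ and $|Y|=1+\Theta$. Mix in a noiseless component of arbitrarily small weight and, for $\gamma^*$, a similarly small atom at $Y=0$. This gives both lower bounds. ∎

## Appendix B. Pointwise Error Bounds

**Lemma 8.**

*(i) For $a\le\theta\le b$, $E_{a,b}(\theta)\le\frac47(\theta-a)(b-\theta)$.*

*(ii) Let $\Delta>0$, and let $G$ consist of $0$, $\pi$ and the points of $(V+\mathbb Z)\Delta$ between them. Then $\mathbb EE_G(\theta)\le\Delta^2/12$ for every $\theta$.*

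*Proof.* **Step 1: an auxiliary function.** Let $\rho(u)=u^2\ln u/(u^2-1)$, extended continuously to $[0,\infty)$. Then $2\rho(u)-1=\int_0^1\ln(1-t+tu^2)\,dt$, so

$$\rho'(u)=\int_0^1\frac{tu\,dt}{1-t+tu^2}\ge0.$$

For $u\ge1$ the integrand is concave in $t$, so $\rho'(u)\le u/(1+u^2)\le1/2$.

Next,

$$(2-x)\rho(1-x)=1-\frac32x+\sum_{n\ge2}\frac{2x^n}{n(n^2-1)}.$$

Comparing coefficients gives

$$\rho(1-x)=\frac12-\frac x2-\frac{x^2}{12}+\sum_{n\ge4}b_nx^n,\qquad|x|\le1,\tag{6}$$

where $b_3=0$ and $2b_n=b_{n-1}+2/(n(n^2-1))$. Thus $b_n>0$ for $n\ge4$, with $b_4=b_5=1/60$ and $b_6=11/840$. For $0\le x<1$, the AM-GM inequality gives $x^3/15+11x^5/140\ge x^4/7$. Therefore

$$\rho'(1-x)\le\frac12+\frac x6-\frac{19}{84}x^4.$$

The right side is largest at $x_0=(7/38)^{1/3}<4/7$, where it equals $\frac12+x_0/8$. Hence $0\le\rho'\le4/7$ everywhere.

Now let $0\le h\le c\le1$. Then $|1-c-h|\le1-c+h$, so the series in (6) contributes a nonpositive amount to $\rho(c+h)-\rho(c-h)$. Consequently,

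$$\rho(c+h)-\rho(c-h)\le2h\left(\frac12+\frac{1-c}6\right).\tag{7}$$

**Step 2: a formula for the error.** Fix $\theta\in(0,\pi)$ and define

$$R(\phi)=\frac{\sin\theta}2\cdot\frac{D(\alpha(\phi)\|\alpha(\theta))}{\alpha(\phi)-\alpha(\theta)}=\sin\theta\left[\rho\!\left(\frac{\sin(\phi/2)}{\sin(\theta/2)}\right)-\rho\!\left(\frac{\cos(\phi/2)}{\cos(\theta/2)}\right)\right].$$

Extend $R$ continuously by constants outside $[0,\pi]$. Differentiation and Step 1 give

$$0\le R'(\phi)\le\tfrac47\cos\tfrac{\phi-\theta}2\le\tfrac47\qquad(0<\phi<\pi).$$

Put $p=\theta-a>0$ and $q=b-\theta>0$. Expressing the error through the two secant slopes at $\alpha(\theta)$ gives $E_{a,b}(\theta)=(R(b)-R(a))/\Lambda$, where

$$\Lambda=\frac{\sin\theta}{\cos a-\cos\theta}+\frac{\sin\theta}{\cos\theta-\cos b}=\frac12\left[\cot\frac p2+\cot\frac q2+\cot\left(\theta-\frac p2\right)-\cot\left(\theta+\frac q2\right)\right].$$

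The last two terms in the bracket sum to at least $(p+q)/2$, since $\cot'\le-1$. Also $\cot x+x\ge1/x$ on $(0,\pi/2]$, because $x\cos x+x^2\sin x-\sin x$ increases from zero there. Hence $\Lambda\ge1/p+1/q$, and

$$E_{a,b}(\theta)\le\frac{pq}{p+q}\big(R(\theta+q)-R(\theta-p)\big).\tag{8}$$

Together with $R'\le4/7$, this proves (i).

**Step 3: averaging.** We claim that

$$R(\theta+r)-R(\theta-r)\le r\qquad(r\ge0).\tag{9}$$

First let $r\le\min(\theta,\pi-\theta)$, and put $c=\cos(r/2)$ and $s=\sin(r/2)$. The left side equals

$$\sin\theta\sum_{\tau\in\{\cot(\theta/2),\,\tan(\theta/2)\}}\big[\rho(c+\tau s)-\rho(c-\tau s)\big].$$

The two values of $\tau$ sum to $2/\sin\theta$. By (7), the expression is at most $(8\sin(r/2)-\sin r)/3$. This function has derivative $1-\frac23(1-c)^2$, so it is at most $r$ (Huygens' inequality). For larger $r$, at most one term on the left of (9) varies, and its slope is at most $4/7$. This proves (9).

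In (ii), the distances from $\theta$ to its lattice neighbors are $p$ and $q=\Delta-p$, with $p$ uniform on $[0,\Delta]$. If the gap is cut off at $0$ or $\pi$, then (8) still holds with these $p,q$, because $pq/(p+q)$ is increasing in each variable. Average (8), exchanging $p$ and $q$ in the second term. By (9),

$$\mathbb EE_G(\theta)\le\frac1{\Delta^2}\int_0^\Delta r(\Delta-r)\big(R(\theta+r)-R(\theta-r)\big)\,dr\le\frac{\Delta^2}{12}.\qquad∎$$

**Lemma 9.** *For $0<\theta\le b\le\pi$, we have $E_{0,b}(\theta)\le\frac12\theta(b-\theta)$. If $b\le21\pi/80$, then also*

$$E_{0,b}(\theta)\le1.03\cdot\tfrac12\theta^2\ln(b/\theta).$$

*For $0\le x\le y\le\pi/2$,*

$$E_{\frac\pi2-y,\frac\pi2}(\tfrac\pi2-x)\le\tfrac12x(y-x),\qquad E_{\frac\pi2-y,\frac\pi2+y}(\tfrac\pi2-x)\le\tfrac12(y^2-x^2).$$

*Proof.* We use $-\ln(1-z)\le z/\sqrt{1-z}$ twice. Since $(f(\alpha)/\alpha)'=-\ln(1-\alpha)/\alpha^2$,

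$$E_{0,b}(\theta)=\alpha(\theta)\left[\frac{f(\alpha(\phi))}{\alpha(\phi)}\right]_{\phi=\theta}^{b}\le\sin^2\frac\theta2\int_\theta^b\frac{d\phi}{\sin(\phi/2)}.$$

The first claim follows from $\sin(\phi/2)\ge\sin(\theta/2)$. The second follows from $\sin(\phi/2)\ge\frac\phi2(1-\phi^2/24)$.

Let $\psi(x)=f(\alpha(\pi/2-x))+\ln2$. The last two errors equal $\sin x\,[\psi(y)/\sin y-\psi(x)/\sin x]$ and $\psi(y)-\psi(x)$, respectively. The claims follow from

$$\left(\frac{\psi(x)}{\sin x}\right)'=\frac{-\cos x\,\ln(1-\sin^2x)}{2\sin^2x}\le\frac12,\qquad\psi'(x)=\cos x\int_0^x\sec\le x.\qquad∎$$

## Appendix C. Proof of the Upper Bounds in Theorem 2

By Lemma 7, it suffices to construct a random grid whose mean error satisfies the bound at every $\theta$.

For $\ell\le2$, we use [1, Lemma 15], which states that $E_{a,b}\le(b-a)^2/8$ for $0\le a<b\le\pi/2$. By Lemma 9, this also holds for a gap centered at $\pi/2$. Taking $2\ell$ equal gaps gives (1), and taking $2\ell+1$ equal gaps gives (2).

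For $\ell\ge3$, set

$$(N,T,g)=\begin{cases}(\ell-1,\ \ell-\frac12,\ \frac3{16})&\text{for (1)},\\[2pt](\ell,\ \ell,\ -\frac5{16})&\text{for (2)}.\end{cases}$$

Measure angles in units of $\Delta=\pi/(2T)\le\pi/5$, and errors in units of $\Delta^2$. We must bound the mean error by $1/12$ on $[0,T]$.

Take the points $j-\frac{11}{16}+V$ for $1\le j\le N$, and clip them to $[\frac{13}{16},\,T-g-\frac12]$. Only the first and last can move. Add the point $0$ and, for (1), the point $T$. Reflection gives a grid in $\mathcal G_\ell^*$ or $\mathcal G^\circ_\ell$, respectively.

If $\frac{21}{16}\le\theta\le T-g-1$, the gap containing $\theta$ lies inside its gap in the shifted lattice. Lemma 8(ii) then applies.

The two remaining zones do not overlap. In either zone, let $x$ be the distance from $\theta$ to the corresponding end of $[0,T]$. Put $h=5/16$ at the left end and $h=g$ at the right end, so that $x\le h+1$. The first random point is at distance $y=\max(v,h+\frac12)$ from the end, where $v$ is uniform on $[h,h+1]$. The second is at a distance in $[h+1,v+1]$. Note that $\mathbb Ey=h+5/8$.

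**Case I: $x\le h+\frac12$.** Here $\theta$ is always in the end gap, so Lemma 9 applies. At the left end, Jensen's inequality bounds the mean error by

$$1.03\cdot\frac{x^2}2\ln\frac{15}{16x}\le1.03\cdot\frac{(15/16)^2}{4e}<0.0833<\frac1{12}.$$

At the right end, the bound for (1) is $\frac12x(\frac{13}{16}-x)\le\frac{169}{2048}<\frac1{12}$. The bound for (2) is $\frac12\mathbb Ey^2\le\frac14(\frac3{16})^2+\frac16(\frac{11}{16})^3<\frac1{12}$.

**Case II: $x=h+1-m$ with $0\le m\le\frac12$.** When $v>x$, the angle is in the end gap. By Lemma 9, this event contributes at most $\frac14xm^2$, or $\frac12xm^2+\frac16m^3$ for the central gap in (2). Both are at most $\frac{11}{32}m^2-\frac14m^3$.

By Lemma 8(i), the event $v\le x$ contributes at most

$$\frac47\int_h^x(x-y)(v+1-x)\,dv=\frac47\left(\frac7{48}-\frac m8-\frac{m^2}2+\frac{m^3}3\right).$$

The total is at most $\frac1{12}-\frac m{14}+\frac{13}{224}m^2-\frac5{84}m^3\le\frac1{12}$. ∎

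## Appendix D. Proof of the Lower Bounds in Theorem 2

For a gap $[a,b]$ of length $t$, define the scale-invariant quantity

$$\delta(a,b)=\min\left\{\frac34,\ \frac{3t}{40}\left(\frac1a-\frac1b\right)\right\}.$$

**Lemma 10.** *With $\delta=\delta(a,b)$ and $\delta'=\delta(\pi-b,\pi-a)$,*

$$\int_a^bE_{a,b}\ge\frac{t^3}{12(1+\delta+\delta')}.$$

*Proof.* Let $y(\theta)=\ln\tan(\theta/2)$, and let $z$ be an antiderivative of $(\sin\theta)^{-1/2}$. A bar denotes the mean over $[a,b]$ with weight $\sin$. We have $E_{a,b}'=(\bar y-y)\sin\theta$. Integration by parts gives

$$\int_a^bE_{a,b}=\int_a^b(\theta-\bar\theta)(y-\bar y)\sin\theta\,d\theta\ge\int_a^b(z-\bar z)^2\sin\theta\,d\theta.$$

For the inequality, write both covariances as double integrals. Since $y'=(z')^2$, Cauchy–Schwarz gives $(\theta-\phi)(y(\theta)-y(\phi))\ge(z(\theta)-z(\phi))^2$.

Let $w=(\theta-a)(b-\theta)/2$ and $u=w\sqrt{\sin\theta}$. Then $\int w=\int z'u=-\int(z-\bar z)u'$. Another use of Cauchy–Schwarz gives

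$$\int_a^bE_{a,b}\ge\frac{(\int w)^2}{\int u'^2/\sin\theta}=\frac{(\int w)^2}{\int w'^2+\int(\frac34\csc^2\theta-\frac14)w^2}.\tag{10}$$

The equality follows by expanding $(w'+\frac12w\cot\theta)^2$ and integrating the cross term by parts. Here $\int w=\int w'^2=t^3/12$.

In the expansion $\csc^2\theta=\sum_{j\in\mathbb Z}(\theta-j\pi)^{-2}$, the terms with $j\ne0,1$ have a convex sum on $[0,\pi]$. This sum equals $\frac13-\pi^{-2}$ at both endpoints. Hence

$$\tfrac34\csc^2\theta-\tfrac14\le\tfrac34\theta^{-2}+\tfrac34(\pi-\theta)^{-2}.$$

By symmetry, it remains to show that $\frac9{t^3}\int w^2/\theta^2\le\delta$. The bound $3/4$ follows from $\theta-a\le\theta$. For the other bound, symmetrize $\theta^{-2}$ about the midpoint of the gap. The result increases with the distance from the midpoint, whereas $w^2$ decreases. Chebyshev's integral inequality therefore gives

$$\int\frac{w^2}{\theta^2}\le\frac1t\cdot\frac{t^5}{120}\left(\frac1a-\frac1b\right).\qquad∎$$

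**Lemma 11.** *A grid $G$ with at most $m$ gaps satisfies*

$$\frac1\pi\int_0^\pi E_G\ge\frac{\pi^2}{12(m+1)^2}.$$

*Proof.* Measure angles in units of $\Delta=\pi/(m+1)$, and errors in units of $\Delta^2$. Define the *deficit* of a gap as $t/4-1/6-\int E_{a,b}$. For $c>0$ we have $t/4-t^3/(12c^2)\le c/6$. By Lemma 10, the deficit is thus at most

$$\tfrac16\big(\sqrt{1+\delta+\delta'}-1\big)\le\tfrac16\big(\sqrt{1+\delta}-1\big)+\tfrac16\big(\sqrt{1+\delta'}-1\big).$$

Lemma 10 also gives $\int E_{a,b}\ge t^3/30$. So the deficit can be positive only if $2/3<t<5/2$.

Consider the gaps with positive deficit. The leftmost has $\sqrt{1+\delta}-1\le\sqrt7/2-1$. The others have $a>2/3$ and $\sqrt{1+\delta}-1\le\frac3{32}(1/a-1/b)$. Summing,

$$\sum\big(\sqrt{1+\delta}-1\big)\le\frac{\sqrt7}2-1+\frac9{64}<\frac12.$$

The same holds for $\delta'$, so the total deficit is at most $1/6$. The gap lengths sum to $m+1$. Therefore

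$$\int E_G\ge\frac{m+1}4-\frac m6-\frac16=\frac{m+1}{12}.\qquad∎$$

Grids in $\mathcal G^*_\ell$ have at most $2\ell$ gaps, and grids in $\mathcal G^\circ_\ell$ have at most $2\ell+1$. Lemma 7 with uniform $\mu$ now gives both lower bounds. ∎

## Appendix E. Proof of Theorem 3

Here we work in the coordinate $\alpha$. A grid in $\mathcal G^*_\ell$ is specified by $\ell-1$ points of $[0,1/2]$, with repetitions allowed. The error is jointly continuous in these points and in $\alpha$. By Lemma 7 and the minimax theorem for continuous games on compact spaces [16],

$$\gamma^*(\ell)=\min_{\text{random }G}\ \max_\alpha\ \mathbb EE_G(\alpha).\tag{11}$$

The derivative of $E_{s,t}(\alpha)$ in $t$ is $(\alpha-s)D(s\|t)/(t-s)^2$. Differentiating again gives $-\partial_s\partial_tE_{s,t}(\alpha)=K_\alpha(s,t)$. The error vanishes when $s=\alpha$ or $t=\alpha$. Hence

$$\mathbb EE_G(\alpha)=\int_0^\alpha\!\!\int_\alpha^{1/2}\mathbb P\big(G\cap[s,t]=\emptyset\big)K_\alpha(s,t)\,dt\,ds.\tag{12}$$

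Let $\nu(J)$ be the expected number of the $\ell-1$ points that lie in $J$. The union bound gives

$$\mathbb P(G\cap[s,t]=\emptyset)\ge\big(1-\nu([s,t])\big)_+.$$

For any $\nu$, the points $Q(V+j)$ attain equality for all $s,t$ simultaneously. Indeed, $Q^{-1}([s,t])$ is an interval of length $\nu([s,t])$, and $V+\mathbb Z$ misses it with exactly this probability. Since $K_\alpha\ge0$, (11) and (12) prove the theorem. ∎

## Appendix F. Proof of Theorem 4

For $T\ge1$, measure angles in units of $\Delta=\pi/(2T)$, and errors in units of $\Delta^2$. Let $\nu$ be a measure on $[0,T]$ of finite mass $|\nu|$. Extend its quantile function $Q$ by $0$ on $(-\infty,0]$ and by $T$ on $(|\nu|,\infty)$. Let $e_\nu$ be the mean error of the grid $Q(V+\mathbb Z)$.

By (12), $e_\nu(x)$ is an integral of $(1-\nu(J))_+$ over intervals $J\ni x$, against a positive kernel. In particular, it is convex and nonincreasing in $\nu$. Call $\nu$ *feasible* if $e_\nu\le1/12$ on $[0,T]$, and let $N(T)$ be the infimum of the masses of feasible measures. Lebesgue measure is feasible by Lemma 8(ii), so $N(T)\le T$.

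Define $T_\ell$ by $\gamma^*(\ell)=\pi^2/(48T_\ell^2)$ nats. Theorem 3 gives

$$N(T_\ell)\le\ell-1\le N(T_\ell+1/\ell).$$

It therefore suffices to prove that $T-N(T)$ converges. Then $T_\ell-\ell$ converges, and its limit $\kappa$ lies in $[-\frac12,\frac12]$ by (1).

**Step 1: a stability estimate.** For a gap $[a,b]\subseteq[0,T]$ of length $t$, we have $\delta'\le\delta$ in Lemma 10. This yields

$$\int_a^bE_{a,b}\ge\frac t4-\frac16+\frac{(t-1)^2}{20}-\frac{t^3}6\,\delta(a,b)\,\mathbf 1\{t\le3\}.\tag{13}$$

For $t\le3$, use $1/(1+2\delta)\ge1-2\delta$ and $t^3-3t+2=(t-1)^2(t+2)$. For $t>3$, use $\int E_{a,b}\ge t^3/30$.

By telescoping, the last term of (13) sums to $O(1/w)$ over the gaps with $a\ge w\ge1$. Its sum over the gaps with $a<1$ is $O(1)$. Put $t(u)=Q(u+1)-Q(u)$. Summing (13) and averaging over $V$ gives

$$\frac1{20}\int_{-1}^{|\nu|}(t(u)-1)^2\,du+\int_0^T\left(\frac1{12}-e_\nu\right)\le\frac{|\nu|-T}6+O(1).\tag{14}$$

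Thus $c=\limsup_{T\to\infty}(T-N(T))$ is finite. Choose $T_n\to\infty$ and feasible $\nu_n$ with $T_n-|\nu_n|\to c$. Both terms on the left of (14) are then bounded. Monotonicity of $Q$ gives $t(u)\le\int_{u-1}^{u+1}t$, so the gap lengths are uniformly bounded too.

**Step 2: two nearly uniform windows.** Let $w_n=\sqrt{T_n}$. Consider the sum of the measure $(\frac1{12}-e_{\nu_n})\,dx$ and the image of $(t(u)-1)^2\,du$ under $Q_n$. Its mass is bounded. By the pigeonhole principle, there are

$$x_n\in[w_n,2w_n],\qquad y_n\in[T_n-2w_n,T_n-w_n]$$

whose $\sqrt{w_n}$-neighborhoods have mass tending to zero. We claim that, for some $\eta_n\to0$,

$$\big|\nu_n(J)-|J|\big|\le\eta_n\tag{15}$$

for every interval $J$ contained in $[x_n-1,x_n+1]$ or in $[y_n-1,y_n+1]$.

We treat $x_n$; the argument for $y_n$ is identical. The functions $u\mapsto Q_n(\nu_n([0,x_n])+u)-x_n$ are nondecreasing and locally uniformly bounded. Let $\tilde Q$ be any subsequential limit, as provided by Helly's theorem. The choice of $x_n$ gives $\tilde Q(u+1)=\tilde Q(u)+1$ almost everywhere.

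On the nearby gaps the weight in (5) is asymptotically constant. Hence

$$e_{\nu_n}(x_n+x)\to\mathbb E\,\beta(x-\tilde Q(V)),$$

where $\beta$ is the 1-periodic extension of $x(1-x)/2$. By the choice of $x_n$, this limit equals $1/12$ almost everywhere. All Fourier coefficients of $\beta$ are nonzero, so $\tilde Q(V)$ is uniform modulo 1. Therefore $\tilde Q$ is a translation. Convergence of monotone functions to a continuous limit is locally uniform, which proves (15).

**Step 3: splicing.** Cut the interval at $x_n$ and $y_n$. Use either $\nu_n$ or Lebesgue measure on each of the three pieces, and add an atom of mass $\eta_n$ at each cut. Suppose that $x$ lies in a piece carrying $\mu$. Then every interval $J\ni x$ has spliced mass at least $\min(1,\mu(J))$. Indeed, if $J$ extends at most one unit past a cut, the atom makes up the difference, by (15). If it extends farther, its mass is at least 1. Thus the spliced mean error at $x$ is at most $e_\mu(x)$.

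First use $\nu_n$ in the middle and Lebesgue measure outside. The result $\tilde\nu$ is feasible. Sum (13) over the gaps whose left endpoints lie in $J=[x_n-2,y_n+1)$. Their expected number is $\tilde\nu(J)$, and their expected total length is $|J|$.

At each end of $J$ the grid is a uniformly shifted unit lattice. By (5), the two partial gaps there contribute the same mean error up to $o(1)$. So the expected error integrated over the chosen gaps is $\int_Je_{\tilde\nu}+o(1)$. This gives $|J|/12\ge|J|/4-\tilde\nu(J)/6-o(1)$, and hence

$$\nu_n((x_n,y_n))\ge y_n-x_n-o(1).\tag{16}$$

Now fix any $T'\ge T_n$. Keep the two outer pieces of $\nu_n$ at the two ends of $[0,T']$, fill the middle with Lebesgue measure, and add the two atoms. Call the result $\nu'$. By (16),

$$|\nu'|\le|\nu_n|+T'-T_n+o(1).$$

On the middle piece, $e_{\nu'}\le1/12$.

Within distance $3w_n$ of either end, the weights in (5) at scales $T_n$ and $T'$ are proportional up to a factor $1+O(w_n^2/T_n^2)$. The gaps of $\nu_n$ are bounded. Therefore $e_{\nu'}\le(1+\epsilon_n)/12$ on the outer pieces, where $\epsilon_n=O(1/T_n)$.

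Obtain $\nu^+$ from $\nu'$ by adding twice Lebesgue measure within distance $3w_n$ of each end. Lemma 8(ii) gives $e_{\nu^+}\le1/48$ on the outer pieces. By convexity, $(1-2\epsilon_n)\nu'+2\epsilon_n\nu^+$ is feasible. Its mass is $|\nu'|+O(\epsilon_nw_n)=|\nu'|+o(1)$.

We conclude that $T'-N(T')\ge c-o(1)$, uniformly in $T'\ge T_n$. So the lower limit of $T-N(T)$ also equals $c$. ∎

## Appendix G. Proofs of Theorems 5 and 6

Identify the probability simplex with a subset of $\mathbb R^d$ by dropping the last coordinate. Let $F(\mathbf p)=\sum_{i=1}^kp_i\ln p_i$. Its Hessian $H$ satisfies $H\succeq I$ and $\det H=1/\prod_ip_i$. In particular, $\int\sqrt{\det H}=\Omega_k$.

For a finite subset $S$ of the simplex, put

$$\mathcal E_S^-(\mathbf p)=\min_{\mathbf s\in S}D(\mathbf p\|\mathbf s),\qquad\mathcal E_S^+(\mathbf p)=\min\{\mathbb ED(Z\|\mathbf p):Z\in S,\ \mathbb EZ=\mathbf p\}.$$

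Then $\hat F_S=F+\mathcal E^+_S$ is the lower convex envelope of $F$ restricted to $S$. Both errors are nonincreasing in $S$. If $\mu$ is the law of the posterior $P_{X|Y}$, the optimal upgrading ($+$) and degrading ($-$) costs are

$$\inf_{|S|\le L}\int\mathcal E_S^\pm\,d\mu.\tag{17}$$

To see this for upgrading, note that $P_{X|Y}=\mathbb E[P_{X|Z}|Y]$ and that the cost is $\mathbb ED(P_{X|Z}\|P_{X|Y})$. Conversely, any unbiased rounding $Z$ of $P_{X|Y}$ gives an upgrade, by drawing $X$ from the distribution $Z$. For degrading, the cost is $\mathbb ED(P_{X|Y}\|P_{X|Z})$. Conversely, mapping $P_{X|Y}$ to its best point of $S$ costs at most $\int\mathcal E_S^-\,d\mu$, since the conditional mean minimizes expected relative entropy.

### Proof of Theorem 5

For $k=2$, $\mathcal E^+_S$ is the interpolation error. The grid of Lemma 8(ii) with $\Delta=\pi/(L-2)$ has $L$ points almost surely. Averaging (17) over it gives the upper bound.

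For the lower bound, let the posterior angle be uniform on $[0,\pi]$. A set $S$ of finite cost must contain both endpoints, and it has at most $L-1$ gaps. Lemma 11 applies. ∎

### Proof of Theorem 6

We treat both signs together and write $c=c_d^\pm$. Fix a small $\eta>0$. Constants in $O(\eta)$ depend only on $k$.

**Step 1: a coarse grid.** Parameterize the simplex by $\boldsymbol\theta\in[0,\pi]^d$, with

$$t_i=\alpha(\theta_i),\qquad p_i=t_i\prod_{j<i}(1-t_j)\quad(i\le d).$$

Divide the cube into $M^d$ equal cells. We claim that if $S$ contains the vertices and the center of a cell, then $\mathcal E_S^\pm\le d\pi^2/M^2$ on that cell.

For $\mathcal E^+$, round the $t_i$ independently and without bias to the endpoints of their ranges. Since $\mathbf p$ is affine in each $t_i$, the resulting rounding of $\mathbf p$ is unbiased. The chain rule gives $F(\mathbf p)=\sum_if(t_i)\prod_{j<i}(1-t_j)$. Lemma 8(i) then bounds the error by $d\pi^2/(7M^2)$.

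For $\mathcal E^-$, use the center $\boldsymbol\phi$. The claim follows from the chain rule for relative entropy and

$$D(\alpha(\theta_i)\|\alpha(\phi_i))\le\frac{(\cos\theta_i-\cos\phi_i)^2}{\sin^2\phi_i}\le\frac{\pi^2}{M^2}.$$

The first inequality is the $\chi^2$ bound. The second holds because $\sin\le2\sin\phi_i$ on the $i$th side of the cell, by concavity.

**Step 2: the upper bound.** We construct a random set $S$ with $|S|\le L$ and bound $\sup_{\mathbf p}\mathbb E\,\mathcal E^\pm_S(\mathbf p)$. This bounds (17) for every $\mu$.

Take $M=\lceil L^{1/d}/\eta\rceil$. Include the vertices and centers of all cells that are not contained in $[\zeta,\pi-\zeta]^d$. There are $O((\zeta+1/M)M^d)$ such points. For a small fixed $\zeta$ and all large $L$, this is at most $\eta L$. On these cells, the error is at most $d\pi^2\eta^2L^{-2/d}$.

The image of $[\zeta,\pi-\zeta]^d$ is a compact subset of the open simplex. Cover it by finitely many small closed cubes $Q_i$, lying in the open simplex and having disjoint interiors. Choose them so that, on a convex neighborhood of each $Q_i$,

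$$(1+\eta)^{-1}H_i\preceq H\preceq(1+\eta)H_i\tag{18}$$

for a constant matrix $H_i$. On this neighborhood, relative entropy is within a factor $1+\eta$ of half the squared $H_i$-distance. Let $v_i=|Q_i|\sqrt{\det H_i}$ be the volume of $Q_i$ in that metric. Then $\sum_iv_i\le(1+O(\eta))\Omega_k$.

By (4), there is an $n$-point set $S_0$ with $\int_{[0,1]^d}\varepsilon^\pm_{S_0}\le(1+\eta)cn^{-2/d}$. For each $i$, tile space by cubes of side $h$ in the metric $H_i$, and translate the tiling uniformly at random. For every tile that meets $Q_i$, add the corresponding scaled copy of $S_0$ to $S$.

As $h\to0$, these points lie in the neighborhood where (18) holds, and their number is at most $nh^{-d}(v_i+o(1))$. Each fixed $\mathbf p\in Q_i$ is uniformly located within its tile, so

$$\mathbb E\,\mathcal E_S^\pm(\mathbf p)\le\tfrac12(1+\eta)^2c\,h^2n^{-2/d}.$$

Choose $h$ so that $nh^{-d}\sum_iv_i=(1-2\eta)L$. For large $L$ we then have $|S|\le L$ and

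$$\sup_{\mathbf p}\mathbb E\,\mathcal E_S^\pm(\mathbf p)\le(1+O(\eta))\,\frac c2\left(\frac{\Omega_k}L\right)^{2/d}.$$

**Step 3: the lower bound.** Let $Y$ have the Dirichlet density $\sqrt{\det H}/\Omega_k$, and draw $X$ from the distribution $Y$. Then $X$ is uniform, and $\mu$ is the law of $Y$.

Choose finitely many closed cubes $Q_i$ and $r>0$ with the following properties. The $r$-neighborhoods $U_i$ of the cubes are disjoint, lie in the open simplex, and satisfy (18). Moreover, $\sum_iv_i\ge(1-\eta)\Omega_k$.

Let $|S|\le L$. By Step 1, we can add a number of points independent of $L$ so that $\mathcal E^\pm_S<r^2/8$ everywhere. This does not increase the cost.

We claim that every point $\mathbf s$ used optimally for $\mathbf p\in Q_i$ lies in $U_i$. For $\mathcal E^-$, this follows from $D(\mathbf p\|\mathbf s)\ge\frac12|\mathbf p-\mathbf s|^2$.

For $\mathcal E^+$, let $\lambda$ be an affine function supporting $\hat F_S$ at $\mathbf p$. An optimal $Z$ satisfies $\mathbb EF(Z)=\lambda(\mathbf p)=\mathbb E\lambda(Z)$, and $F\ge\lambda$ on $S$. So $\lambda(\mathbf s)=F(\mathbf s)$ for every $\mathbf s$ in the support of $Z$. At $\mathbf m=(\mathbf p+\mathbf s)/2$, strong convexity gives

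$$F(\mathbf m)+\frac{r^2}8>\hat F_S(\mathbf m)\ge\lambda(\mathbf m)\ge\frac{F(\mathbf p)+F(\mathbf s)}2\ge F(\mathbf m)+\frac{|\mathbf p-\mathbf s|^2}8.$$

This proves the claim.

Consequently, on $Q_i$, the error $\mathcal E_S^\pm$ is at least $\varepsilon^\pm_{S\cap U_i}/(2(1+\eta))$, computed in the metric $H_i$. Put $n_i=|S\cap U_i|+n_0$, where the constant $n_0$ is large enough for (4) to be accurate within a factor $1-\eta$ on every $Q_i$. Then $\sum_in_i\le L+O(1)$. By (4) and Hölder's inequality,

$$\int\mathcal E_S^\pm\,d\mu\ge\frac{(1-O(\eta))\,c}{2\Omega_k}\sum_i\frac{v_i^{1+2/d}}{n_i^{2/d}}\ge\frac{(1-O(\eta))\,c}{2\Omega_k}\cdot\frac{(\sum_iv_i)^{1+2/d}}{(L+O(1))^{2/d}}.$$

Letting $L\to\infty$ and then $\eta\to0$ in Steps 2 and 3 proves the theorem. ∎
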